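# The 38 deformation classes of real Cayley octads

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finashin proved that regular Cayley octads with eight real points form 8 mirror pairs of deformation classes. We remove the assumption on the real points: real regular Cayley octads form exactly 19 mirror pairs. We give complete invariants, the monodromy groups and all adjacencies. We also show that, for $n\ge3$, all regular real nets of quadrics in $\mathbb P^{n-1}$ are chiral if and only if $4\mid n$.

## 1. Introduction

A *net* is a 3-dimensional space $N$ of real symmetric $n\times n$ matrices. A basis, or *triple*, gives a matrix of linear forms $A(x)=x_0A_0+x_1A_1+x_2A_2$. The net is *regular* if its *Hessian* $C=\{\det A(x)=0\}$ is a smooth complex curve of degree $n$.

A *deformation class* is a connected component of the space of regular nets. A net is *chiral* if its mirror images $g^TNg$, $\det g<0$, lie in another class. A *coarse class* is the union of a class and its mirror image.

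For $n=4$, taking base loci identifies regular nets with *real regular Cayley octads*. These are the conjugation-invariant sets $X\subset\mathbb{CP}^3$ of eight points, no four coplanar, that are intersections of three quadrics. Let $\operatorname{Mon}(X)\subset S_8$ be the group of permutations of $X$ induced by loops of such octads.

### Previous results

Finashin [F] classified the octads with eight real points. They form eight mirror pairs, which we denote by $\mathbf 8_{\alpha\beta}$, with $(\alpha,\beta)\in\{0,2,4\}\times\{0,3,4\}$ and $(\alpha,\beta)\ne(4,3)$. He found their monodromy groups and the walls between them. He also showed that four-oval quartics with a theta characteristic form 11 components, 8 even and 3 odd.

For six real points, [F, §6.2] states the answer (two mirror pairs, with their monodromy groups) and sketches an argument. I know of no classification for four, two or no real points. The chirality proof in [F] needs at least six real points.

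### New results

A regular net determines an even theta characteristic $\theta$ on $C$, and hence a quadratic form $q_\theta$ on $V=H_1(C;\mathbb F_2)$. As in [F], let $\alpha$ be the number of ovals on which $q_\theta=1$.

Suppose that $C(\mathbb R)$ is a *nest*, that is, two nested ovals. It then cuts $C$ into two halves. A *bridge* is the union of a path in one half joining the two ovals with its conjugate path. We shall see that there are four bridge classes in $V$. Let $\beta$ be the number of them on which $q_\theta=1$. Let $V^+\subset V$ be the image of the homology of one half, and let $\nu$ be the number of elements of $V^+$ on which $q_\theta=1$.

**Theorem 1.** *Every real regular Cayley octad is chiral. There are exactly 38 deformation classes, forming the 19 mirror pairs below. The type of the Hessian and the listed indices determine the pair. The sign of the polynomial $\Phi$ of §2 distinguishes its two members.*

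| Real points | Hessian | Indices | Coarse class | $\operatorname{Mon}(X)$ |
|---|---|---|---|---|
| 8 | 4 ovals | $\alpha\beta$ | the eight $\mathbf 8_{\alpha\beta}$ | see [F] |
| 6 | 3 ovals | $\alpha$ | $\mathbf 6_3$ | $S_3$ |
| 6 | 3 ovals | $\alpha$ | $\mathbf 6_1$ | $\mathbb Z_2$ |
| 4 | 2 unnested ovals | $\alpha$ | $\mathbf 4_2,\ \mathbf 4_0$ | $\mathbb Z_2^3$ |
| 2 | 1 oval | $\alpha$ | $\mathbf 2_1$ | $S_3\times\mathbb Z_2$ |
| 0 | nest | $\beta\nu$ | $\mathbf N_{46},\ \mathbf N_{06}$ | $S_4\times\mathbb Z_2$ |
| 0 | nest | $\beta\nu$ | $\mathbf N_{42},\ \mathbf N_{02}$ | $D_4\times\mathbb Z_2$ |
| 0 | nest | $\beta\nu$ | $\mathbf N_{04}$ | $S_3\times\mathbb Z_2$ |
| 0 | empty | none | $\mathbf E$ | $S_4\times\mathbb Z_2$ |

Here $D_k$ is the dihedral group of order $2k$.

The classes are separated by walls of codimension one. On a *2-wall* two points collide. On a *4-wall* the octad splits into two coplanar quadruples.

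**Theorem 2.** *The 2-walls join exactly the following coarse classes:*

- $\mathbf 6_3$ *to* $\mathbf 8_{23},\mathbf 8_{40},\mathbf 8_{44},\mathbf 4_2$;
- $\mathbf 6_1$ *to* $\mathbf 8_{03},\mathbf 8_{04},\mathbf 8_{20},\mathbf 8_{23},\mathbf 8_{24},\mathbf 4_2,\mathbf 4_0$;
- $\mathbf 2_1$ *to* $\mathbf 4_2,\mathbf 4_0,\mathbf N_{46},\mathbf N_{42},\mathbf N_{04},\mathbf E$.

*Apart from those between the classes $\mathbf 8_{\alpha\beta}$, found in [F], the 4-walls are exactly these:*

- *walls joining* $\mathbf 6_3$–$\mathbf 6_1$ *and* $\mathbf 4_2$–$\mathbf 4_0$;
- *walls joining* $\mathbf N_{46}$–$\mathbf N_{42}$, $\mathbf N_{46}$–$\mathbf N_{06}$, $\mathbf N_{42}$–$\mathbf N_{02}$, $\mathbf N_{06}$–$\mathbf N_{02}$, $\mathbf N_{06}$–$\mathbf N_{04}$ *and* $\mathbf N_{04}$–$\mathbf N_{02}$;
- *walls joining each of* $\mathbf 6_1,\mathbf 4_2,\mathbf 4_0,\mathbf 2_1,\mathbf N_{42},\mathbf N_{02},\mathbf N_{04}$ *to itself.*

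*The sign of $\Phi$ changes across 4-walls and is preserved across 2-walls. This determines the adjacency graph of the 38 classes.*

**Theorem 3.** *Smooth real plane quartics with a conjugation-invariant theta characteristic form 32 components. Over quartics with 4, 3, 2, 1 unnested ovals, a nest, and no real points, there are respectively $8,2,2,1,5,4$ even components and $3,2,2,1,1,1$ odd ones.*

**Theorem 4.** *(a) If $4\mid n$, every regular real net of quadrics in $\mathbb P^{n-1}$ is chiral.*

*(b) If $n\equiv2\pmod 4$ and $n\geq 6$, both chiral and achiral regular nets exist.*

For odd $n$, taking $g=-I$ shows that no net is chiral. The results for eight real points are quoted from [F]. All other cases, including six real points, are proved below.

## 2. The sign of a net

The symmetric matrix $\operatorname{adj}A(x)$ has $\binom{n+1}2$ entries on and above the diagonal. They are ternary forms of degree $n-1$, and the space of such forms also has dimension $\binom{n+1}2$. Let $\Phi(A)$ be the determinant of their coefficient matrix, with fixed orderings of entries and monomials.

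This is the known determinantal formula for the Chow form of the matrices of corank at least two [BES, §6]. We give a direct proof of the properties we need.

**Lemma 5.** *For $g\in GL_n$ and $h\in GL_3$,*
$$\Phi\big(g^TA(hx)g\big)=(\det g)^{n^2-1}(\det h)^{\binom{n+1}3}\,\Phi(A).\tag{1}$$
*If $A$ is regular, then $\Phi(A)\neq0$.*

*Proof.* We have $\operatorname{adj}(g^TAg)=(\det g)^2g^{-1}(\operatorname{adj}A)g^{-T}$. This linear operation on symmetric matrices has determinant $(\det g)^{n(n+1)-(n+1)}$. The action of $h$ on forms of degree $n-1$ has determinant $(\det h)^e$, and scalar matrices $h$ show that $3e=(n-1)\binom{n+1}2$. This gives (1).

Let $A$ be regular. Every complex $A(x)$ with $x\ne0$ has corank at most one, since otherwise the gradient of $\det A$ would vanish at $x$. Using (1) over $\mathbb C$, we may assume $A_0=I$.

Suppose $\Phi(A)=0$. Then $\operatorname{tr}(B\operatorname{adj}A(x))\equiv0$ for some symmetric $B\neq0$. Put $L=x_1A_1+x_2A_2$. Expanding $\operatorname{tr}B(x_0I+L)^{-1}$ in powers of $1/x_0$ gives $\operatorname{tr}(BL^j)=0$ for all $j\ge0$.

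For $(x_1,x_2)\neq0$, the eigenspaces of $L$ are lines. So the centralizer of $L$ is $\mathbb C[L]$, which has dimension $n$ and consists of symmetric matrices. Hence $Y\mapsto[L,Y]$ maps skew matrices injectively into symmetric ones. Its image is orthogonal to $\mathbb C[L]$ for the trace form, and by dimension it is the whole orthogonal complement.

Thus $B=[L,Y]$ for a unique skew matrix $Y(x_1,x_2)$. This function is holomorphic on $\mathbb C^2\setminus 0$ and homogeneous of degree $-1$, so it is zero. Then $B=0$, a contradiction. ∎

*Proof of Theorem 4(a).* If $4\mid n$, then $\binom{n+1}3$ is even, so the sign of $\Phi(A)$ depends only on the net. It is constant on each deformation class. Since $n^2-1$ is odd, mirror images have opposite signs. ∎

### Positive lifts

We shall also use the signature of $A(x)$, in the spirit of the index function in [DIK]. Let $n$ be even. The region of $\mathbb{RP}^2$ outside all ovals is non-orientable. Its preimage in $S^2$ is therefore connected and symmetric under $x\mapsto-x$, so the signature there is zero.

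The disc bounded by an outermost oval lifts to two antipodal discs. Just inside their boundaries, the signature is $+2$ for one and $-2$ for the other. We call the first the *positive lift*.

## 3. Reduction to monodromy orbits

In §§3–7 we take $n=4$. We identify $V$ with $\operatorname{Pic}(C)[2]$, and theta characteristics with their quadratic forms. Let $c$ denote complex conjugation.

A characteristic is *invariant* if its class is fixed by $c$, and *real* if it is a line bundle defined over $\mathbb R$. An antilinear lift of $c$ to an invariant characteristic has a nonzero real scalar as its square, and the characteristic is real exactly when this scalar is positive. So reality is constant in families, and it is automatic if $C(\mathbb R)\ne\varnothing$.

For an 8-element set $B$, let $\Lambda(B)$ be the $\mathbb F_2$-space of even subsets of $B$ modulo complementation. It carries the pairing $S\cdot T=|S\cap T|$ and the quadratic form $|S|/2$, both modulo 2.

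We use three classical facts.

**(K)** (Zeuthen, Klein; see [PSV, §1 and Table 1].) Smooth real quartics form six components: $k=4,3,2,1$ unnested ovals, a nest, and the empty curve. Put $k=0$ for the last two. A real octad with such a Hessian has $2k$ real points.

**(D)** (Hesse, Dixon; see [B, Prop. 4.2], [DIK, §3.3], [PSV, §2].) The map $A\mapsto(C,\theta)$ is a bijection from real regular triples, modulo $A\sim\pm g^TAg$ with $g\in GL_4(\mathbb R)$, to smooth real quartics with a real even characteristic.

The inverse is explicit. If $s_1,\dots,s_4$ is a real basis of $H^0(\theta(1))$, the products $s_is_j$ are cubic forms, and $A$ is $\operatorname{adj}(s_is_j)$ divided by the square of the equation of $C$. In particular, paths of pairs $(C,\theta)$ lift to paths of triples.

**(H)** (Hesse; see [D, §6.3], [F, §§2.5, 5.1].) There is a natural isometry $(V,q_\theta)\cong\Lambda(X)$, compatible with conjugation and continuous in families. It identifies the stabilizer of $\theta$ in $Sp(V)$ with the symmetric group of $X$.

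Fix a component in (K) and a curve $C$ in it. Let $\pi$ be its fundamental group, and let $G\subset Sp(V)$ be the image of $\pi$. Since $PGL_3(\mathbb R)$ is connected, every real projective automorphism of $C$ is realized by an element of $\pi$.

**Proposition 6.** *The coarse classes over this component correspond bijectively to the $G$-orbits of real even characteristics. Moreover, $\operatorname{Mon}(X)$ is the stabilizer $G_\theta$.*

*Proof.* A path of nets with a continuous choice of basis gives a path of pairs $(C,\theta)$. A change of basis acts through the connected group $PGL_3(\mathbb R)$. Conversely, by (D), a path of pairs lifts to a path of nets, whose endpoints are determined up to $GL_4(\mathbb R)$. This proves the first assertion and, with (H), the inclusion $\operatorname{Mon}(X)\subset G_\theta$.

A loop of pairs lifts to a path from $N$ to some $g^TNg$. By Theorem 4(a), $\det g>0$. Joining $g$ to the identity closes the path without moving $(C,\theta)$. This gives the opposite inclusion. ∎

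## 4. An upper bound for the monodromy

**Lemma 7.** *Every element of $\operatorname{Mon}(X)$ is an even permutation.*

*Proof.* Let $R_d$ be the space of real forms of degree $d$ in four variables. Let $E_X$ be the quotient of $R_4$ by the forms vanishing on $X$. The Koszul complex gives an exact sequence of vector bundles over the space of regular octads,
$$0\to\wedge^2N\to N\otimes R_2\to R_4\to E_X\to0,$$
of ranks $3,30,35,8$. Thus $w_1(E_X)=(10+2)w_1(N)=0$.

Evaluation identifies $E_X$ with a sum of one copy of $\mathbb R$ for each real point and one copy of $\mathbb C$ for each conjugate pair. Rescaling a representing vector multiplies the corresponding summand by a fourth power, which preserves orientation.

So an ordering of the real points and a choice of one point in each pair orient $E_X$. Transposing two real points, or the two points of a pair, reverses this orientation. Permuting the pairs preserves it. Hence the orientation character of a loop is the sign of its permutation, and this sign is $+1$. ∎

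**Lemma 8.** *If $X$ has $2k$ real points, with $k=0,1,2,3$, then $|\operatorname{Mon}(X)|$ is at most $48,12,8,6$ respectively.*

*Proof.* Let $K$ be the subgroup preserving each conjugate pair. Its index is at most $(4-k)!$. Let $K_0\subset K$ be the subgroup fixing every non-real point.

For a non-real point $z=[u+iv]$, the bivector $\omega_z=u\wedge v$ is defined up to a positive factor, and $\omega_{\bar z}=-\omega_z$. If $z,z'$ belong to different pairs, then $\omega_z\wedge\omega_{z'}\neq0$, because no four points are coplanar. Its sign is constant along a deformation.

An element of $K$ therefore swaps the points either in all pairs or in none. So $[K:K_0]\le2$, which settles $k=0$.

Let $k\geq1$. Projection from the line $z\bar z$ sends the real points to $2k$ distinct points of the circle $\mathbb P(\mathbb R^4/\langle u,v\rangle)$. This circle is oriented by $\omega_z$ and the orientation of $\mathbb R^4$. Elements of $K_0$ preserve the resulting cyclic order, and elements of $K\setminus K_0$ reverse it. A $2k$-cycle is odd, so $|K_0|$ divides $k$ by Lemma 7. Thus $|\operatorname{Mon}(X)|\le 2k\,(4-k)!$. ∎

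## 5. Quartics near a double conic

Let $Q$ be a smooth real conic, and let $F$ be a real quartic form meeting it in a set $B$ of eight distinct points. Consider
$$C_t=\{w^2=F,\ Q=tw\}\subset\mathbb P(1,1,1,2).$$
For small real $t$ this is a smooth family of real curves. For $t\ne0$, $C_t$ is the plane quartic $Q^2=t^2F$. The curve $C_0$ is hyperelliptic with branch set $B$.

We transport to $C=C_t$ the standard description of characteristics on $C_0$ [D, §5.2]. Then $V=\Lambda(B)$, and the preimage of an arc joining two branch points represents that pair. The characteristics are $\theta_S=\theta_0+S$ for $S\in V$, where $\theta_0$ comes from the hyperelliptic pencil. The characteristic $\theta_S$ is even exactly when $4$ divides $|S|$, and invariant exactly when $cS=S$ in $V$. Its quadratic form is
$$q_S(T)=|T|/2+|S\cap T|\pmod2.\tag{2}$$

Unless stated otherwise, $Q$ has real points. Then $F|_Q$ is a real binary octic $f$, every real octic occurs, and $\theta_0$ is real.

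Write $r_1,\dots,r_{2k}$ for the real roots in cyclic order, with $f>0$ between $r_{2i-1}$ and $r_{2i}$. Write $p_1,\dots,p_{4-k}$ for the roots in the upper half-plane, and put $P_j=\{p_j,\bar p_j\}$.

- If $k\geq1$, then $C$ has $k$ unnested ovals surrounding the positive arcs, with classes $a_i=\{r_{2i-1},r_{2i}\}$. The image of $1+c$ is spanned by the $P_j$ and has dimension $4-k$.
- If $k=0$, then $C(\mathbb R)$ is a nest for $f>0$ and is empty for $f<0$. The image of $1+c$ is spanned by the $P_i+P_j$ and has dimension 2.

**Remark 9.** For $k\ge1$, an invariant $\theta_S$ on $C_0$ is represented by the real divisor $\sum_{b\in S}b+(2-|S|)r_1$. It is therefore orientable over the $i$-th oval exactly when $|S\cap a_i|$ is even, that is, when $q_S(a_i)=1$. This persists on $C$. The line bundle $\ker A(x)$ is dual to $\theta(1)$, and $\mathcal O(1)$ is orientable over ovals. So $\alpha$ counts the ovals over which the kernel bundle is orientable.

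We now define a group $H_k$ of permutations of $B$. For $k\geq1$, let $H_k=D_k\times S_{4-k}$. The second factor permutes the indices $j$. The first acts on the real roots by the symmetries of their cyclic order that preserve the set of positive arcs, and its reflections also exchange every $p_j$ with $\bar p_j$. For $k=0$, let $H_0=\langle c\rangle\times S_4$.

**Lemma 10.** *For $k\le3$, $G_{\theta_0}=H_k$.*

*Proof.* We can move the $p_j$ freely in the upper half-plane, and rotate the real roots around the circle by two steps, returning to the same $f$. We can also apply an orientation-reversing element of $PGL_2(\mathbb R)$. It exchanges the half-planes and extends to an element of the connected group $PGL_3(\mathbb R)$.

For small $t$, these operations realize every element of $H_k$ by a loop of smooth quartics. Hence $H_k\subset G_{\theta_0}$. The orders of $H_0,H_1,H_2,H_3$ are $48,12,8,6$. Equality follows from Proposition 6 and Lemma 8. ∎

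## 6. Proofs of Theorems 1 and 3

By Proposition 6, it suffices to compute orbits and stabilizers.

### One oval

The real even characteristics are $\theta_0$ and the three $\theta_{a_1+P_j}$. The last three form one $H_1$-orbit.

The one-oval quartic $x^4+y^4=z^4$ has the automorphism $(x,y,z)\mapsto(-y,x,z)$. Its square moves the bitangent $x=z$, so it gives an element of order 4 in $G$. The group $H_1=\mathbb Z_2\times S_3$ has no such element. By Lemma 10, $G$ moves $\theta_0$. There is thus a single orbit, $\mathbf 2_1$, with stabilizer $H_1$.

### Two or three unnested ovals

Let $\Sigma$ be the set of choices of one lift to $S^2$ of each of the $k$ discs, modulo the antipodal map. It has $2^{k-1}$ elements. By (D), the positive lifts define a $\pi$-equivariant map $\sigma$ from the real even characteristics to $\Sigma$.

The group $\pi$ is transitive on $\Sigma$. Indeed, for small $\varepsilon>0$ the quartics
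$$x^2y^2+y^2z^2+z^2x^2=\varepsilon(x^4+y^4\pm z^4)$$
are smooth, with small ovals around three or two of the coordinate points. Their automorphisms $\operatorname{diag}(\pm1,\pm1,\pm1)$ act transitively on $\Sigma$. Consequently, *each orbit meets all fibres of $\sigma$ in the same number of elements.*

**Three ovals.** The real even characteristics have $S=0$ or $S=\{r_i,r_j\}+P_1$. By (2), four have $\alpha=3$ and twelve have $\alpha=1$. Every orbit size is divisible by 4, so the first four form one orbit.

A rotation of order 3 in $H_3$ fixes none of the twelve, since it moves the unique oval with $q_S=1$. Their orbit sizes are therefore also divisible by 3, so they form one orbit. Lemma 10 gives $|G|=24$, and the stabilizers are $S_3$ and $\mathbb Z_2$.

**Two ovals.** The real even characteristics have $S=0$, $S=P_1+P_2$ or $S=\{r_i,r_j\}+P_1$. By (2), four have $\alpha=2$ and four have $\alpha=0$. Both values occur among the sets $\{r_i,r_j\}+P_1$.

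The loop exchanging $p_1$ and $p_2$, with the real roots fixed, keeps the ovals in fixed disjoint discs. So it acts trivially on $\Sigma$. It exchanges the distinct classes $\{r_i,r_j\}+P_1$ and $\{r_i,r_j\}+P_2$. Their orbit thus has at least two elements in each fibre of $\sigma$. Hence there are exactly two orbits, both of size 4. By Lemma 10, both stabilizers have order 8.

To identify these groups, consider $\ker(1+c)/\operatorname{im}(1+c)\cong\mathbb F_2^2$. It is generated by the class of either oval and by the class of $\gamma\cup c\gamma$, where $\gamma$ is any path joining the two ovals. Neither class depends on the choice made, so $G$ acts trivially on this quotient.

By (H), its three nonzero elements are the three splittings of the real points of $X$ into pairs. So $\operatorname{Mon}(X)$ acts on the real points through the Klein four-group. Equality holds in Lemma 8, so the subgroup $K$ from its proof has order 4. That proof also shows that $K$ acts faithfully on the real points. Thus $\operatorname{Mon}(X)$ is the direct product of $K\cong\mathbb Z_2^2$ and the kernel of this action, which has order 2.

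### The nest

Put $a=\{p_1,p_2,p_3,p_4\}$. One half of $C_0$ is the preimage of the upper half-plane. So $V^+$ consists of the even subsets of $a$, and both ovals have class $a$. The bridge classes form the coset $P_1+(1+c)V^+=\{P_1,P_2,P_3,P_4\}$.

There are twelve invariant even characteristics. Formula (2) gives the following values, where $i\ne j$.

| $S$ | $0$ | $P_i+P_j$ | $a$ | $a+P_i+P_j$ | $a+P_i$ |
|---|---|---|---|---|---|
| number | 1 | 3 | 1 | 3 | 4 |
| $(\beta,\nu)$ | $(4,6)$ | $(4,2)$ | $(0,6)$ | $(0,2)$ | $(0,4)$ |

Each column is one $H_0$-orbit, and $(\beta,\nu)$ is a deformation invariant. The columns are therefore the $G$-orbits. In particular $G$ fixes $\theta_0$, so $G=H_0$ by Lemma 10. The stabilizers are those listed in Theorem 1.

### The empty quartic

The invariant even characteristics are the same twelve. Those with $S=0$ or $S=P_i+P_j$ are represented on $C_0$ by real divisors.

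The other eight are not real. To see this, write $C_0$ as $w^2=-u\bar u$, where $u=\prod(x-p_j)$. Then $\phi=w/u$ has divisor $\sum\bar p_j-\sum p_j$, and $\phi\bar\phi=-1$. So the lift of $c$ to the line bundle $a$ has negative square.

There are thus exactly four real even characteristics, and $|G|=48\,|G\theta_0|\le192$.

Now use the model of §5 with a conic $Q$ that has no real points. The set $B$ consists of four antipodal pairs on a sphere. Loops of such sets realize the whole group $\mathbb Z_2\wr S_4$, of order 384. The set $B$ determines $F|_Q$ up to a nonzero real factor. So a subgroup of index at most 2 is realized by loops of forms $F$, and $|G|\geq192$.

Therefore $|G|=192$. The four real even characteristics form one orbit, $\mathbf E$, with stabilizer $H_0$.

Together with [F], we have found $8+2+2+1+5+1=19$ coarse classes. Each splits into two classes by Theorem 4(a). This proves Theorem 1. ∎

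### The remaining characteristics

The components in Theorem 3 are the $G$-orbits of invariant characteristics. The only even orbits not yet counted are the non-real ones on the empty quartic.

In the last model, $G$ has index 2 in $\mathbb Z_2\wr S_4$. The latter group has orbits of sizes $1,3,8$ on the invariant even characteristics. Each is either a $G$-orbit or splits into two equal $G$-orbits. Since $G$ has an orbit of size 4, its orbit sizes are $1,3,4,4$.

The invariant odd characteristics have $S=P_j$ or $S=\{r_i,r_j\}$. For $k\geq1$, put $R=\sum a_i$, which is fixed by $G$.

- If $k=0$, they form one $H_0$-orbit.
- If $k=1$ or $3$, then $q_S(R)=1$ for all invariant $S$. Adding $R$ is an equivariant bijection between even and odd invariant characteristics. This gives one and two odd orbits respectively.
- If $k=2$, then $G$ preserves $\{P_1,P_2\}=\operatorname{im}(1+c)\setminus\{0,R\}$. Adding $P_1$ is an equivariant bijection between the even and the odd pairs $\{\theta,\theta+R\}$. The even pairs form two orbits, since adding $R$ preserves $\alpha$. The members of each odd pair are exchanged by an element of $H_2$. So there are two odd orbits.

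With the 11 components from [F], this proves Theorem 3. ∎

## 7. Walls: proof of Theorem 2

We use the following known facts.

By Salmon's theorem [PSV, §7], the discriminant of $\det A$ is a constant multiple of $\Phi^2\Psi$, where the factors are irreducible of degrees 30 and 48. The first factor is our $\Phi$, by Lemma 5 and its degree. The 4-walls lie in $\Phi=0$ and the 2-walls in $\Psi=0$. This proves the assertion about signs.

At a general point of either hypersurface, the Hessian has exactly one node. Its vanishing class $v$ satisfies $q_\theta(v)=0$ for $\Phi=0$, and $q_\theta(v)=1$ for $\Psi=0$. A full turn around the discriminant of quartics acts by the transvection $T_v$, and sends $\theta$ to $\theta+(q_\theta(v)+1)v$. See [F, §§2.1, 2.6].

A real one-nodal quartic has two real smoothings, $C$ and $C'$. A half-turn around the discriminant identifies their homology groups, and conjugation on $C'$ becomes $cT_v$.

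The next lemma is a form of Wall's semistability theorem [W]. We prove it by the Kempf–Ness method of minimal vectors. Note first that a triple with irreducible determinant has finite stabilizer in $SL_4(\mathbb C)$. Indeed, after normalizing $A_0=I$, a stabilizing matrix commutes with all $A(x)$. It is scalar, since a proper eigenspace would give a factor of $\det A$.

**Lemma 11.** *A sequence of real regular triples with bounded determinants becomes bounded after suitable congruences by $SL_4(\mathbb R)$.*

*Proof.* All orbits with a given irreducible determinant have the same dimension, so they are closed. Choose in each orbit a triple minimizing $\sum\operatorname{tr}A_i^2$. Differentiation shows that $\sum A_i^2$ is then scalar. If these triples are unbounded, rescaling and passing to a limit gives a real triple with
$$\textstyle\sum A_i^2=I,\qquad\det A(x)\equiv0.$$

Suppose all $A_i$ map a subspace $L$ into a subspace $L'$. With orthogonal projections $\Pi,\Pi'$ onto these subspaces,
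$$\dim L=\sum\|A_i\Pi\|^2=\sum\|\Pi'A_i\Pi\|^2\le\sum\|\Pi'A_i\|^2=\dim L'.\tag{3}$$
In particular, the $A_i$ have no common kernel vector.

The kernel of a member of maximal rank is isotropic for every $A_i$, since otherwise the rank would increase nearby. If the maximal rank is at most 2, this gives a common isotropic plane. If it is 3, write $\operatorname{adj}A=\ell\,uu^T$, where $u$ is a polynomial vector without common factor. Then $\deg u\le1$, and $u$ is not constant. Its values fill a common isotropic subspace of dimension at least 2.

So in suitable coordinates $A=\begin{pmatrix}0&U\\U^T&W\end{pmatrix}$, with $2\times2$ blocks and $\det U\equiv0$. A linear space of singular $2\times2$ matrices has a common left or right kernel vector. In the first case the $A_i$ have a common kernel vector. In the second they map a fixed 3-space into a fixed 2-space. Both contradict (3). ∎

**Lemma 12.** *Let $C,C'$ be the real smoothings of a real one-nodal quartic with vanishing class $v$. Let $\theta$ be a real even characteristic on $C$.*

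- *If $q_\theta(v)=1$, a 2-wall joins the coarse classes of $(C,\theta)$ and $(C',\theta')$, where $\theta'$ is obtained from $\theta$ by a half-turn.*
- *If $q_\theta(v)=0$, a 4-wall joins the coarse classes of $(C,\theta)$ and $(C,\theta+v)$.*

*Every adjacency arises in this way.*

*Proof.* Take a real arc crossing $\Phi\Psi=0$ transversally at a smooth point with one-nodal Hessian. The discriminant of the Hessian has a simple zero if $\Psi=0$, and a double zero if $\Phi=0$. A complex half-turn in the parameter of the arc therefore maps to a half-turn or a full turn, respectively. This gives the two rules and the last assertion.

For existence, let $Z$ be the singular locus of $\Phi\Psi=0$. It is $SL_4$-invariant and has dimension at most 28. By finiteness of stabilizers, the irreducible forms in $\det(Z)$ make up a set of dimension at most 13. One-nodal forms have dimension 14. After a small real displacement, we may assume that our nodal quartic is not in $\det(Z)$.

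Let $(C,\theta)$ approach this quartic. By (D) and Lemma 11, suitable representing triples converge along a subsequence. Their limit is a real smooth point of $\Phi\Psi=0$, to which the first paragraph applies. ∎

On a 2-wall, $T_v$ is a transposition commuting with $c$, so the number of real points changes by exactly 2. Ovals not involved in the degeneration keep their values of $q$.

### Vanishing classes

The local real models of a node show that the vanishing cycle is a $c$-invariant circle. It is an oval, or has two real points, or has none. The following degenerations exist.

(i) In the model of §5, two adjacent real roots, or $p_j$ and $\bar p_j$, can collide. The node persists in the family for small $t$, and $v$ is the colliding pair.

(ii) The inner oval of a nest can shrink to a point. For example, smooth the non-real nodes of $(x^2+y^2)(x^2+2y^2-z^2)=0$.

(iii) Smooth the non-real nodes of $xyQ=0$, where the general conic $Q$ has no real point on $xy=0$. The two real smoothings of the remaining node are isotopic to $(xy\pm\varepsilon z^2)Q=0$. If $Q$ has no real points, both have one oval. Otherwise one is a nest and the other has two unnested ovals.

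In (iii) the numbers of real points do not differ by 2, so these degenerations give 4-walls. The vanishing cycle meets a single oval twice, so adding $v$ preserves $\alpha$. Hence each of $\mathbf 2_1,\mathbf 4_2,\mathbf 4_0$ is joined to itself.

### The 2-walls between octads with real points

We view each wall from the side with more ovals. The degeneration contracts an oval or merges two ovals.

For four ovals, the vanishing classes are the four ovals and six bridges [F, §3.5]. Call such a class *white* if $q_\theta=1$ on it, and *black* otherwise. By [F, Fig. 2]:

- $\mathbf 8_{00}$ has no white class, and every other class has one;
- in $\mathbf 8_{24}$, the white bridges join ovals of different colours;
- in $\mathbf 8_{23}$, the white bridges are the three at one black oval.

A white class leads to $\mathbf 6_3$ if all uninvolved ovals are white, and to $\mathbf 6_1$ otherwise. This gives the listed walls from the classes $\mathbf 8_{\alpha\beta}$.

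Put $b=\{r_2,r_3\}$. For three ovals, a 2-wall leads to $\mathbf 4_2$ if an uninvolved oval is white, and to $\mathbf 4_0$ if it is black. So $\mathbf 6_3$ leads to $\mathbf 4_2$ only. For $\mathbf 6_1$, take $S=b+P_1$. Then $v=b$ leads to $\mathbf 4_2$, and $v=a_3$ leads to $\mathbf 4_0$.

For two ovals, take $v=b$ with $S=0$ or $S=b+P_1$. This joins both $\mathbf 4_2$ and $\mathbf 4_0$ to $\mathbf 2_1$.

### The remaining 4-walls for two or three ovals

The choice $S=a_1+P_1$, $v=b$ gives $\mathbf 6_3$–$\mathbf 6_1$ and $\mathbf 4_2$–$\mathbf 4_0$. The choice $S=b+P_1$, $v=a_1$ joins $\mathbf 6_1$ to itself.

It remains to exclude a wall from $\mathbf 6_3$ to itself. For such a wall we may take $\theta=\theta_0$, and then $v=a_i+P_1$. Since $c=T_{P_1}$, the map $1+cT_v$ has rank 2, so $C'$ has fewer than three ovals. The vanishing cycle must then be an oval or join two different ovals. But $v$ is not an oval class and is orthogonal to every oval, a contradiction.

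### The nest

Conjugation exchanges the two halves, so a vanishing cycle has real points. It is an oval, a bridge, or a circle meeting one oval twice. Its class is nonzero, since a one-nodal quartic is irreducible. The class is therefore $a$, $P_j$ or $P_i+P_j$ respectively. All of these occur, by (ii), (i), (iii) and the action of $G$.

Formula (2) and Lemma 12 give the complete list.

| $v$ | 2-walls to $\mathbf 2_1$ from | 4-walls |
|---|---|---|
| $a$ | $\mathbf N_{04}$ | $\mathbf N_{46}$–$\mathbf N_{06}$, $\mathbf N_{42}$–$\mathbf N_{02}$ |
| $P_j$ | $\mathbf N_{46},\mathbf N_{42}$ | $\mathbf N_{06}$–$\mathbf N_{04}$, $\mathbf N_{04}$–$\mathbf N_{02}$ |
| $P_i+P_j$ | none | $\mathbf N_{46}$–$\mathbf N_{42}$, $\mathbf N_{06}$–$\mathbf N_{02}$; each of $\mathbf N_{42},\mathbf N_{02},\mathbf N_{04}$ to itself |

### The empty quartic

The choice $S=0$, $v=P_1$ joins $\mathbf E$ to $\mathbf 2_1$. For a 4-wall, $v$ would be a difference of real even characteristics, so $v=P_i+P_j\in\operatorname{im}(1+c)$. Then $1+cT_v$ would have rank at most 2. But $C'$ has one oval, so this rank is 3. Thus $\mathbf E$ has no 4-wall, and Theorem 2 is proved. ∎

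## 8. Proof of Theorem 4(b)

Write $n=2m$, with $m\geq3$ odd.

**An achiral net.** Consider
$$A(x,y,z)=\begin{pmatrix}U(x,y)&zB\\zB^T&W(x,y)\end{pmatrix},$$
where $U,W$ are symmetric $m\times m$ pencils and $B$ is constant. The net is preserved by $\operatorname{diag}(I_m,-I_m)$, which has determinant $-1$. We check that a general such net is regular.

At points with $z\neq0$ and $(x,y)\neq0$, evaluation maps the parameter space onto all symmetric matrices. By generic transversality, a general $A$ is transverse there to the rank strata. Corank at least two has codimension 3, so the Hessian is smooth there.

On $z=0$, the form $\det U\det W$ has simple roots for general $U,W$. At $(0:0:1)$ the determinant is nonzero for general $B$. Real parameters are Zariski dense, so regular real examples exist. In particular, regular triples are dense among all real triples.

**A chiral net.** Start with a triple of class $\mathbf 6_1$. By Remark 9, its kernel bundle is non-orientable over exactly two of its three ovals. Place $(0:0:1)$ inside one of these two. Form the block sum with $m-2$ blocks
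$$\begin{pmatrix}\rho z+x&y\\y&\rho z-x\end{pmatrix},$$
with distinct small radii $\rho>0$.

The resulting Hessian has no real singular point. A nearby regular net therefore has a nest of depth $m-1\geq2$ and two further ovals, which lie outside the nest and outside each other. The kernel bundle is orientable over exactly one of these two ovals. So the three outermost ovals are distinguished from one another throughout any deformation.

Choose vectors $e_0,e_1,e_2$ of the net in the three positive lifts, in a fixed order, with $e_0$ over the interior of the innermost oval of the nest. They are linearly independent. Otherwise a line would meet the Hessian in at least $2(m-1)+4>n$ points.

The set of such bases is connected. By Lemma 5, the sign of $\Phi$ in such a basis is therefore a deformation invariant. Congruence by $g$ carries such a basis to such a basis. By (1), it reverses the sign when $\det g<0$. The net is chiral. ∎

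## References

[B] A. Beauville, *Determinantal hypersurfaces*, Michigan Math. J. 48 (2000), 39–64.

[BES] A. Bik, H. Eisenmann, B. Sturmfels, *Jordan algebras of symmetric matrices*, arXiv:2010.00277.

[D] I. Dolgachev, *Classical Algebraic Geometry: A Modern View*, Cambridge University Press, 2012.

[DIK] A. Degtyarev, I. Itenberg, V. Kharlamov, *On the number of components of a complete intersection of real quadrics*, arXiv:0806.4077.

[F] S. Finashin, *Deformation classes of real Cayley M-octads*, arXiv:1907.04792.

[PSV] D. Plaumann, B. Sturmfels, C. Vinzant, *Quartic curves and their bitangents*, J. Symbolic Comput. 46 (2011), 712–733.

[W] C. T. C. Wall, *Nets of quadrics, and theta-characteristics of singular curves*, Philos. Trans. Roy. Soc. London Ser. A 289 (1978), 229–269.
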